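\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
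\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\VW}{\mathsf{VW}}
\newcommand{\vw}{\mathsf{vw}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\tr}{tr}

\title{Semistable refined Vafa--Witten invariants\\ of irregular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

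\begin{document}

\maketitle

\begin{abstract}
  Let $S$ be a smooth complex projective surface of irregularity
  $q>0$. We prove that each refined pairs invariant of $S$ is a quantum
  integer times a rational function which depends on neither the twist
  nor the polarization. This settles the last case of a conjecture of
  Thomas. For $p_g=0$, both assertions were known in general only
  modulo $(1-t)^q$. The proof lifts the invariants to cycles on moduli
  spaces of Higgs sheaves, in families over the Picard variety, and
  shows that all wall-crossing terms have dimension at least $q$. We
  also give the exact pairs formula for these cycles, and show that the
  bound $q$ is attained on every surface with $p_g=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{}

Let $S$ be a connected smooth complex projective surface, with
$q\coloneqq h^1(\cO_S)$ and $p_g\coloneqq h^2(\cO_S)$. A {\it Higgs
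sheaf} $E=(\bar E,\phi)$ is a torsion-free sheaf $\bar E$ on $S$ with a
map $\phi\colon\bar E\to\bar E\otimes K_S$. Equivalently, it is a pure
$2$-dimensional sheaf with compact support on $X\coloneqq\tot(K_S)$
\cite[\S 2]{TT1}. The torus $\sT=\bC^\times$, with coordinate $t$,
scales $\phi$ with weight $t^{-1}$.

The {\it class} of $E$ is the triple $\alpha=(r,c_1,c_2)$ of the rank
$r>0$ and the integral Chern classes of $\bar E$. Classes are added as
under direct sum. The line bundles with first Chern class $c_1$ form a
torsor $\Pic_\alpha$ under the $q$-dimensional abelian variety
$\Pic^0(S)$. With the signs of \cite{Liu}, set
\[ \Bbbk\coloneqq\bQ(t^{\frac12}),\qquad y\coloneqq-t^{\frac12},\qquad
   [n]_t\coloneqq\frac{y^n-y^{-n}}{y-y^{-1}}. \]
Note that $y-y^{-1}=t^{-\frac12}(1-t)$.

\subsection{}

Choose a polarization $H$ and $L\in\Pic_\alpha$, and write $(k)$ for the
twist by $kH$. Consider the Gieseker semistable Higgs sheaves of class
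$\alpha$ with $\det\bar E=L$ and $\tr\phi=0$, and an integer $k$ such
that all of them satisfy
\begin{equation}\label{eq:acyclic}
  H^{>0}(S,\bar E(k))=0.
\end{equation}
A stable {\it Joyce--Song pair} \cite{JS} is such an $E$ together with a
non-zero section of $\bar E(k)$ which lies in no proper Higgs subsheaf
with the same reduced Hilbert polynomial. Their moduli scheme
$P_{\alpha,L}(H,k)$ has a symmetric perfect obstruction theory and
projective $\sT$-fixed locus \cite[\S 6]{TT2}. Localization then defines
the {\it refined pairs invariant} \cite[\S 5]{Thomas}
\[ \tilde\VW_{\alpha,L}(H,k,t)\coloneqq
   \chi\big(P_{\alpha,L}(H,k),\hat\cO^\vir\big)\in\Bbbk. \]

Thomas conjectured how it depends on $k\gg0$, for generic $H$
\cite[Conjecture 5.2]{Thomas}. If $p_g=q=0$, the predicted formula is a
sum over decompositions of $\alpha$. On all other surfaces it has the
single term $[\chi(\alpha(k))]_t\VW_\alpha(t)$. He verified this in
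several cases, including when $K_S\cdot H<0$ and when there are no
strictly semistable objects.

Liu \cite[Theorem 1.4]{Liu} proved the conjecture when $p_g=q=0$ and
when $p_g>0$. For $p_g=0<q$ he obtained it modulo $(1-t)^q$, and left
open whether it holds exactly. Kuhn, Liu and Thimm \cite{KLT} later
extended the theory to invariants with insertions. They proved that the
semistable invariants are independent of $H$ if $p_g>0$, and independent
of $H$ modulo $(1-t)^q$ if $q>0$ \cite[Theorem 1.4.14]{KLT}. For the
invariants $\VW_\alpha(t)$, we replace both congruences by equalities.

\subsection{}

\begin{theorem}\label{thm:main}
  Suppose $q>0$ or $p_g>0$. There is an element
  $\VW_\alpha(t)\in\bQ(t^{\frac12})$, depending only on $S$ and
  $\alpha$, such that
  \begin{equation}\label{eq:main}
    \tilde\VW_{\alpha,L}(H,k,t)=[\chi(\alpha(k))]_t\,\VW_\alpha(t)
  \end{equation}
  for every polarization $H$, every $L\in\Pic_\alpha$, and every $k$
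  satisfying \eqref{eq:acyclic}.
\end{theorem}

Thomas' conjecture therefore holds for all surfaces. No genericity of
$H$ is assumed. What is new is the case $p_g=0<q$, which consists of the
surfaces birational to irrational ruled surfaces, to bielliptic
surfaces, or to properly elliptic surfaces with $(p_g,q)=(0,1)$. We
include $p_g>0$ because the proof is the same. It also shows that
$\cO_S(k)$ may be replaced by any vector bundle satisfying the analogue
of \eqref{eq:acyclic}.

\subsection{}

The terms hidden by Liu's congruence become visible at the level of
cycles. For a $\sT$-scheme $N$, put
\[ A_d(N)\coloneqq\CH_d(N^\sT)\otimes\Bbbk,\qquad
   A_{\ge d}(N)\coloneqq\bigoplus_{e\ge d}A_e(N). \]
Let $p_g=0$, fix $H$, and let $\sM_\alpha$ be the coarse moduli space of
semistable Higgs sheaves of class $\alpha$, with arbitrary determinant.
Direct sum defines a commutative product $a*b\coloneqq\oplus_*(a\times
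b)$ on $\bigoplus_\alpha A_*(\sM_\alpha)$.

The spaces $P_{\alpha,L}(H,k)$ form a family over $\Pic_\alpha$. Push
its fiberwise $\hat\cO^\vir$ forward to $\sM_\alpha$, localize, and
apply Riemann--Roch (\S\ref{sec:cycles}). The result is a class
$\tilde\vw_\alpha(k)\in A_*(\sM_\alpha)$. Its Gysin restriction
$\tilde\vw_{\alpha,L}(k)$ to the fiber $\sN_{\alpha,L}$ over $L$ has
degree $\tilde\VW_{\alpha,L}(H,k,t)$. Write
$\chi(\beta,\gamma)\coloneqq\chi_S(\beta,\gamma)-\chi_S(\gamma,\beta)$
for the Euler form of $X$.

\begin{theorem}\label{thm:cycles}
  Suppose $p_g=0$. There are unique classes $\vw_\alpha\in
  A_*(\sM_\alpha)$ such that, for every $\alpha$ and all $k\gg0$,
  \begin{equation}\label{eq:cycles}
    \tilde\vw_\alpha(k)=\sum_{\substack{n>0\\ \alpha_1+\cdots+\alpha_n=\alpha}}
    \!\!\frac{(y-y^{-1})^{q(n-1)}}{n!}\prod_{i=1}^n
    \Big[\chi(\alpha_i(k))-\sum_{j<i}\chi(\alpha_j,\alpha_i)\Big]_t
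    \vw_{\alpha_1}*\cdots*\vw_{\alpha_n},
  \end{equation}
  where all $\alpha_i$ have the same reduced Hilbert polynomial as
  $\alpha$. Moreover $\vw_\alpha\in A_{\ge q}(\sM_\alpha)$.
\end{theorem}

For $q=0$, the degree of \eqref{eq:cycles} is Liu's formula. For $q>0$
the essential part is the last sentence. It implies that a term with $n$
factors restricts on $\sN_{\alpha,L}$ to a class of dimension at least
$(n-1)q$. So $\tilde\vw_{\alpha,L}(k)/[\chi(\alpha(k))]_t$ is
independent of $k$ in all dimensions less than $q$. In particular,
Thomas' conjecture holds separately over each connected component of
$\sN_{\alpha,L}^\sT$.

\subsection{}

Neither this range of dimensions nor the hypothesis of
Theorem~\ref{thm:main} can be improved.

\begin{theorem}\label{thm:sharp}
  Suppose $p_g=0$. Let $H$ be arbitrary, $\alpha=(2,0,0)$, $L=\cO_S$,
  and let $k_1\ne k_2$ be large. Then
  \begin{equation}\label{eq:difference}
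    \frac{\tilde\vw_{\alpha,L}(k_1)}{[\chi(\alpha(k_1))]_t}-
    \frac{\tilde\vw_{\alpha,L}(k_2)}{[\chi(\alpha(k_2))]_t}
  \end{equation}
  is a non-zero class of dimension $q$. If $\cA$ is an equivariant ample
  line bundle on $\sN_{\alpha,L}$, the difference of the two quantities
  $\chi(P_{\alpha,L}(H,k_i),\hat\cO^\vir\otimes\cA)/[\chi(\alpha(k_i))]_t$
  vanishes at $t=1$ to order exactly $q$.
\end{theorem}

Thus, once arbitrary insertions are allowed, the one-term formula fails
modulo $(1-t)^{q+1}$.

\subsection{}

The difficulty in Theorem~\ref{thm:main} is that wall-crossing produces
splittings $E=E_1\oplus E_2$ in which only
$\det\bar E_1\otimes\det\bar E_2$ is fixed. Such loci fiber over
$\Pic^0(S)$, but this group does not act on them, because it does not
act on sections. We show that their virtual cycles nevertheless behave
as if it did. The steps are to:
\begin{enumerate}
\item (\S\ref{sec:cycles}, \S\ref{sec:flags}) attach cycles to moduli
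  spaces of flag-framed Higgs sheaves, letting the determinant and the
  framing vary over a base $B$;
\item (\S\ref{sec:wall}) express each wall-crossing term as an
  intersection product, over $B\times\Pic^0(S)$, of cycles of the same
  kind in lower rank;
\item (\S\ref{sec:framing}) prove by a single induction that these
  cycles have dimension at least $\dim B$, and that after normalization
  they do not depend on the framing in dimensions less than $\dim B+q$;
\item (\S\ref{sec:polarization}) reduce a change of polarization to such
  wall-crossings.
\end{enumerate}
Master spaces are due to Thaddeus \cite{Thaddeus}. The use of flags to
make walls simple is due to Mochizuki \cite{Mochizuki}, and was
developed in \cite{Joyce,KLT}. The K-theoretic master space relation,
and the Lie algebra behind the shape of \eqref{eq:cycles}, come from
\cite{Liu}. Step 4 adapts the twisted stability of \cite{EG,MW} to Higgs
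sheaves. The new ingredients are the varying base and the induction in
step 3.

\section{Virtual cycles over a base}
\label{sec:cycles}

\subsection{}

All schemes with a torus action are assumed to be quasi-projective, with
an equivariant ample line bundle. Let $B$ be a connected smooth
projective variety with trivial $\sT$-action, and let $N$ be a
$\sT$-scheme over $B$ with projective fixed locus. Define
\[ \cl\colon K_\sT(N)\otimes_{\bZ[t^\pm]}\Bbbk\cong K(N^\sT)\otimes\Bbbk
   \to A_*(N) \]
by composing the localization isomorphism \cite{Thomason} with the
Riemann--Roch transformation \cite[Ch.~18]{Fulton} and then with
$\td(T_B)^{-1}\cap-$.

\begin{definition}
  Let $\pi\colon Y\to N$ be projective and equivariant. An equivariant
  virtual vector bundle $F$ on $Y$ is a {\it half-tangent class} if
  $Y\to B$ has an equivariant perfect obstruction theory with virtual
  tangent class $\bT=F-t^{-1}F^\vee$. In this case set
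  \[ \hat\cO_Y^\vir\coloneqq\cO_Y^\vir\otimes t^{-\frac12\rank F}\det F^\vee,
     \qquad \cyc{Y}\coloneqq\cl(\pi_*\hat\cO_Y^\vir)\in A_*(N). \]
\end{definition}

\subsection{}
\label{sec:properties}

Let $\se(V)\coloneqq\sum_i(-1)^i\wedge^i V^\vee$, and extend $\ch$
linearly over $\Bbbk$. Virtual localization \cite{GP,Qu} and virtual
Riemann--Roch \cite[\S 3]{FG} give
\begin{equation}\label{eq:localized}
  \cyc{Y}=\pi_*\big(g(F)\cap[Y^\sT]^\vir\big),\qquad
  g(F)\coloneqq\frac{\td(\bT^{\mathrm{fix}})\,
  \ch(t^{-\frac12\rank F}\det F^\vee)}{\ch\se(\bT^{\mathrm{mov}})}.
\end{equation}
Here $g$ turns sums into products, and $g(\cO)=y-y^{-1}$. We use three
consequences.
\begin{itemize}
\item A virtual cycle is determined by the scheme and the K-theory class
  of its obstruction theory \cite[Theorem 4.6]{Siebert}. So, given $F$,
  the class $\cyc{Y}$ does not depend on the obstruction theory.
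\item Virtual cycles of relative obstruction theories commute with base
  change and products \cite[\S 7]{BF}. So $\cyc{Y}$ commutes with Gysin
  pullback along morphisms of bases.
\item If $B=\pt$, then $\deg(\ch(\cA)\cap\cyc{Y})=
  \chi(Y,\hat\cO_Y^\vir\otimes\pi^*\cA)$ for any equivariant vector
  bundle $\cA$ on $N$. As usual, $\deg$ is the degree of the
  $0$-dimensional part.
\end{itemize}

\subsection{}

\begin{lemma}[{cf.\ \cite[Proposition 5.5]{Thomas}}]\label{lem:bundle}
  Suppose the obstruction theory of $Y$ comes from a quasi-smooth
  derived enhancement, and let $f\colon Y'\to Y$ be the projectivization
  of an equivariant vector bundle of rank $n$ which extends to that
  enhancement. Then $f^*F+T_f$ is a half-tangent class on $Y'$, and
  $\cyc{Y'}=[n]_t\cyc{Y}$.
\end{lemma}

\begin{proof}
  The derived projective bundle gives $Y'$ an obstruction theory with
  virtual structure sheaf $f^*\cO_Y^\vir$. Add $t^{-1}\Omega_f$ to its
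  obstructions. The result has the required class, and with $d=n-1$,
  \[ \hat\cO_{Y'}^\vir=f^*\hat\cO_Y^\vir\otimes
     t^{-\frac d2}\sum_{i=0}^d(-t)^i\,\Omega_f^{d-i}. \]
  Since $Rf_*\Omega_f^j=\cO[-j]$, the second factor pushes forward to
  $y^{-d}\sum_{i=0}^d y^{2i}=[n]_t$.
\end{proof}

\subsection{}

The following is a relative form of \cite[Proposition 5.2]{Liu}.

\begin{proposition}\label{prop:master}
  Let a second torus $\bC^\times$, with coordinate $z$, act on $Y$ over
  $N$ and commute with $\sT$. Suppose $F$, the obstruction theory, and
  the equality $\bT=F-t^{-1}F^\vee$ are equivariant for both tori. On a
  connected component $Z\subset Y^{\bC^\times}$, split
  $F=F_{<0}+F_0+F_{>0}$ by $z$-weight. Give $Z$ the half-tangent class
  $F_0$, and set $\ind Z\coloneqq\rank F_{>0}-\rank F_{<0}$. Then
  \[ \sum_Z[\ind Z]_t\,\cyc{Z}=0\in A_*(N). \]
\end{proposition}

\begin{proof}
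  As $\pi$ is proper and $\bC^\times$ acts trivially on $N$, the
  $\bC^\times$-equivariant version of $\cyc{Y}$ lies in $A_*(N)[z^\pm]$.
  By localization for $\sT\times\bC^\times$, it equals
  \[ \sum_Z\pi_*\bigg(g(F_0)\prod_x
     \Big(t^{-\frac12}\frac{1-tx}{x-1}\Big)^{\pm1}\cap[Z^\sT]^\vir\bigg). \]
  Here $x=z^at^be^\eta$ runs over the Chern roots of the virtual bundle
  $F_{<0}+F_{>0}$, with their signs, so $a\neq0$ and $\eta$ is
  nilpotent. The function in parentheses is
  $y+(y-y^{-1})/(x-1)$. It tends to $y$ as $x\to\infty$ and to $y^{-1}$
  as $x\to0$, and its derivatives in $\eta$ tend to zero at both ends.
  Our Laurent polynomial therefore has the finite limits
  $\sum_Zy^{\pm\ind Z}\cyc{Z}$ as $z^{\pm1}\to\infty$. So it is
  constant, and the two limits agree.
\end{proof}

\section{Flag-framed stacks}
\label{sec:flags}

\subsection{}
\label{sec:twisted}

For an ample $H$ and a $\bQ$-divisor $D$, order the pairs
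\[ \tau_{H,D}(\beta)\coloneqq\Big(\frac{c_1(\beta)\cdot H}{r(\beta)},\;
   \frac{\chi(\beta)+c_1(\beta)\cdot D}{r(\beta)}\Big) \]
lexicographically. Fix $\tau=\tau_{H,D}$. A Higgs sheaf $E$ is {\it
semistable} if $\tau(E')\le\tau(E)$ for all non-zero Higgs subsheaves
$E'$. For $D=0$ this is Gieseker semistability; other $D$ are needed
only in \S\ref{sec:polarization}.

The semistable Higgs sheaves with a given value of $\tau$, together with
zero, form an abelian category of finite length. A {\it subobject} of a
semistable $E$ will mean a non-zero proper subobject in this category.
Its class belongs to
\[ \Dec(\alpha)\coloneqq\{\beta:\tau(\beta)=\tau(\alpha),\text{ and
   $\beta$, $\alpha-\beta$ are classes of semistable Higgs sheaves}\}. \]
This set is finite, by boundedness and Grothendieck's lemma \cite[Lemma
1.7.9]{HL}. Clearly $\Dec(\beta)\subset\Dec(\alpha)$ for
$\beta\in\Dec(\alpha)$.

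We use the following existence theorem. Let $\cG$ be a vector bundle on
a polarized smooth projective variety. The pure sheaves with a given
twisted Hilbert polynomial $\chi(-\otimes\cG(n))$ which are semistable
with respect to it form a stack $[R/G]$. Here $R$ is open in a Quot
scheme, $G$ is a general linear group, and $R$ has a projective good
quotient parameterizing polystable sheaves. See \cite[\S 4.3]{HL} for
$\cG=\cO$, and \cite{Yoshioka} or \cite{Nironi} in general.

Apply this on $\bP(K_S\oplus\cO_S)\supset X$. Take a polarization which
restricts to a multiple of $H$ on $X$, and take $\cG$ pulled back from
$S$ with $c_1(\cG)/\rank\cG=D$. Being supported in $X$ is an open
condition which depends only on the Jordan--H\"older factors. So the
stack $\fM_\alpha$ of semistable Higgs sheaves of class $\alpha$ is also
of the form $[R/G]$, with a quasi-projective good quotient $\sM_\alpha$.
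Fixed points of $\sM_\alpha$ are supported set-theoretically on the zero
section, which is a closed condition in the projective moduli space.
Hence $\sM_\alpha^\sT$ is projective.

\subsection{}

\begin{definition}
  A {\it base} for $\alpha$ is a connected smooth projective variety $B$
  with a morphism $B\to\Pic_\alpha$, written $b\mapsto L_b$. Let
  \[ \fN_B\coloneqq\{\det\bar E=L_b,\;\tr\phi=0\}\subset B\times\fM_\alpha. \]
  This is a closed substack $[R_B/G]$, with good quotient
  $\sN_B\subset B\times\sM_\alpha$.

  A {\it framing} consists of vector bundles $W_1,\ldots,W_m$ on
  $B\times S$, with $H^{>0}(\bar E\otimes W_{j,b})=0$ for all
  $(b,E)\in\fN_B$, and integers $0\le n_j\le\lambda_j(\alpha)$ which are
  not all zero. Here
  $\lambda_j(\beta)\coloneqq\chi(\beta\otimes W_{j,b})$. The framing is
  {\it complete} if, for some $j$, we have $n_j=\lambda_j(\alpha)$ and
  all the $\bar E\otimes W_{j,b}$ are globally generated. Put
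  \[ J\coloneqq\{(j,i):1\le i\le n_j\},\qquad
     \Phi\coloneqq\prod_{(j,i)\in J}[\lambda_j(\alpha)-i+1]_t\neq0. \]
  A {\it framed object} is a point $(b,E)\in\fN_B$ with flags
  \[ 0=U_{j,0}\subset U_{j,1}\subset\cdots\subset U_{j,n_j}\subset
     V_j(E)\coloneqq H^0(\bar E\otimes W_{j,b}),\qquad\dim U_{j,i}=i. \]
  For $u=(j,i)$, let $\ell_u\coloneqq U_{j,i}/U_{j,i-1}$. Let $\fY$ be
  the stack of framed objects with scalar automorphisms removed.
  Equivalently, we trivialize any one of the lines $\ell_u$.
\end{definition}

If $E'$ is a subobject of $E$, then $(b,E'\oplus E/E')$ also lies in
$\fN_B$. So $V_j$ is exact on $E'\to E\to E/E'$. Let $I(E')\subset J$ be
the set of $(j,i)$ for which $U_{j,i}\cap V_j(E')\neq U_{j,i-1}\cap
V_j(E')$.

\subsection{}

\begin{definition}\label{def:stability}
  A {\it tilt} is a function $\zeta(\beta)=c_1(\beta)\cdot D'$ for a
  $\bQ$-divisor $D'$. We require $\zeta=0$ unless the framing is
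  complete. A {\it weight} is a rational point $w$ of the cone
  $\{w_{j,1}>\cdots>w_{j,n_j}>0\text{ for all }j\}\subset\mathbb{R}^J$.
  Set
  \[ \theta_w(\beta,I)\coloneqq\sum_{u\in I}w_u+\zeta(\beta)
     -\frac{r(\beta)}{r}\Big(\sum_{u\in J}w_u+\zeta(\alpha)\Big). \]
  A framed object is {\it $w$-semistable} if
  $\theta_w(E')\coloneqq\theta_w([E'],I(E'))\le0$ for all subobjects
  $E'$, and {\it $w$-stable} if these inequalities are strict. The {\it
  walls} are the finitely many hyperplanes $\theta_w(\beta,I)=0$ with
  $\beta\in\Dec(\alpha)$ and $\emptyset\neq I\subsetneq J$. A weight on
  no wall is {\it generic}.
\end{definition}

If the framing is complete, $I(E')$ is never $\emptyset$ or $J$.
Otherwise $\zeta=0$, so $\theta_w(E')<0$ when $I(E')=\emptyset$ and
$\theta_w(E')>0$ when $I(E')=J$. Hence semistability is constant on each
chamber, and coincides there with stability.

This is stability in the sense of King \cite{King}. Indeed, allow the
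$U_{j,i}$ to be arbitrary vector spaces with arbitrary maps
$U_{j,1}\to\cdots\to U_{j,n_j}\to V_j(E)$. This gives an abelian
category, on which $\sum_{u\in I}w_u$ extends to the additive function
$\sum(w_{j,i}-w_{j,i+1})\dim U_{j,i}$, where $w_{j,n_j+1}=0$. All the
coefficients are positive, so for given $E'$ the induced flags are the
unique maximizer. Thus semistable framed objects have Jordan--H\"older
filtrations, and stable ones have only scalar endomorphisms.

\subsection{}

\begin{lemma}\label{lem:git}
  The $w$-semistable objects form an open substack $\fY(w)\subset\fY$
  with a good quotient which is projective over $\sN_B$. If $w$ is
  generic, $\fY(w)$ is itself a scheme $Y(w)$, projective over $\sN_B$.
\end{lemma}

\begin{proof}
  Write $\fY=[\tilde R/(G/\bC^\times)]$, where $\tilde R\to R_B$ is a
  flag bundle. Choose $\kappa\in K(S)_\bQ$ with
  $\chi(\beta\otimes\kappa)=\theta_w(\beta,\emptyset)$ for all $\beta$,
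  and define a $\bQ$-line bundle on $\tilde R$ by
  \[ \Theta_w^{-1}\coloneqq\bigotimes_{u\in J}\ell_u^{w_u}\otimes
     \det R\Gamma(S,\bar E\otimes\kappa). \]
  Scalars act trivially on it, since $\theta_w(\alpha,J)=0$. The
  inequalities on $w$ make $\Theta_w$ ample over $R_B$. It is then ample
  over $\sN_B$, because $R_B\to\sN_B$ is affine.

  Form the GIT quotient relative to $\sN_B$. By the relative
  Hilbert--Mumford criterion \cite{GHH}, semistability is tested on
  those one-parameter subgroups which have a limit in $R_B$. These
  correspond to decreasing filtrations $(E^{\ge n})_{n\in\bZ}$ whose
  non-trivial terms are subobjects \cite[Lemma 4.4.3]{HL}. The limit is
  the associated graded object with its induced flags, and the weight of
  $\Theta_w^{-1}$ there is $\sum_n\theta_w(E^{\ge n})$. So the GIT
  semistable locus is $\fY(w)$. For generic $w$ all stabilizers are
  trivial, and the stack equals its good quotient.
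\end{proof}

\subsection{}

\begin{lemma}\label{lem:obstruction}
  Every open subscheme of $\fY$ which is $\sT$-invariant has the
  half-tangent class
  \begin{equation}\label{eq:half-tangent}
    F=-R\Hom_S(\bar E,\bar E)_0+
    \sum_{(j,i)\in J}\Hom\big(\ell_{j,i},V_j(E)/U_{j,i}\big),
  \end{equation}
  where the subscript denotes the traceless part. The obstruction theory
  comes from a quasi-smooth derived enhancement. The same holds on the
  bundle $f\colon\bP(\ell_u\oplus\ell_v)\to\fY$ with $F+T_f$ in place of
  $F$, equivariantly for the scaling of the summand $\ell_v$.
\end{lemma}

\begin{proof}
  As in \cite[\S 3.3]{Liu}, we use a shifted cotangent bundle. The
  determinant map from the derived stack of torsion-free sheaves to the
  derived Picard stack has the trace as its tangent map
  \cite[Proposition 3.2]{STV}. Pull it back to
  $B\times[\pt/\bC^\times]$, using a line bundle on $B\times S$ which
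  represents $b\mapsto L_b$. The resulting stack $\bar\fN$ has tangent
  complex $(R\Hom_S(\bar E,\bar E)_0\oplus\cO)[1]$ relative to $B$.

  Over the open locus where all $H^{>0}(\bar E\otimes W_{j,b})$ vanish,
  add the flags and a trivialization of one $\ell_u$. This gives a
  smooth representable morphism $\bar\fY\to\bar\fN$, and the tangent
  complex of $\bar\fY/B$ has class $F$. For a classical affine scheme
  $U\to\bar\fY$, smoothness and Serre duality give
  \[ H^{-1}(U,\bL_{\bar\fY/B})=H^{-1}(U,\bL_{\bar\fN/B})
     =\Hom(\bar E_U,\bar E_U\otimes K_S)_0, \]
  and the lower cohomology vanishes. So $\fY$ is open in the classical
  truncation of $T^*[-1](\bar\fY/B)$, with $\sT$ scaling the fibers.

  The relative cotangent complex of this derived stack restricts to an
  equivariant obstruction theory \cite[Proposition 1.2]{STV}, of
  amplitude $[-2,1]$ and with tangent class $F-t^{-1}F^\vee$. On each
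  fiber over $B$ it is self-dual up to the shift $[1]$ \cite{Calaque}.
  At a point with trivial stabilizer its $h^1$ vanishes, and therefore
  so does its $h^{-2}$. This proves the first claim. For the second,
  replace $\bar\fY$ by the corresponding $\bP^1$-bundle over it.
\end{proof}

\subsection{}

\begin{example}\label{ex:pairs}
  Take a single bundle $W$, with $n_1=1$ and $\zeta=0$. There are no
  walls, and stability says that the line $U_{1,1}$ lies in $V_1(E')$
  for no subobject $E'$. Denote this space of pairs by $P_B(W)$.

  If $D=0$, $B=\{L\}$ and $W=\cO_S(k)$, it is $P_{\alpha,L}(H,k)$. By
  \cite[Remark 4.5]{Liu}, the obstruction theory of \cite{TT2} has
  tangent class $F-t^{-1}F^\vee$, with $F$ as in
  \eqref{eq:half-tangent}. All square roots of its determinant have the
  same rational Chern character. So, by \S\ref{sec:properties},
  \[ \deg\cyc{P_{\{L\}}(\cO_S(k))}=\tilde\VW_{\alpha,L}(H,k,t). \]
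  If $p_g=0$ and $B=\Pic_\alpha$, then $\sN_B=\sM_\alpha$. The classes
  of the introduction are, by definition and base change,
  $\tilde\vw_\alpha(k)=\cyc{P_{\Pic_\alpha}(\cO_S(k))}$ and
  $\tilde\vw_{\alpha,L}(k)=\cyc{P_{\{L\}}(\cO_S(k))}$.

  Now take any framing, with $\zeta=0$, and an index $j$ with $n_j>0$.
  Call a weight $w^*$ {\it $j$-dominant} if $w^*_{j,1}=1$ and the other
  entries sum to less than $1/r$. Then $\theta_{w^*}(\beta,I)$ is
  positive if $(j,1)\in I$ and negative otherwise. So $w^*$ is generic,
  and $Y(w^*)$ is a tower of projective bundles over $P_B(W_j)$. By
  Lemma~\ref{lem:bundle},
  \begin{equation}\label{eq:tower}
    \cyc{Y(w^*)}/\Phi=\cyc{P_B(W_j)}/[\lambda_j(\alpha)]_t.
  \end{equation}
\end{example}

\section{A wall-crossing calculation}
\label{sec:wall}

\subsection{}
\label{sec:simple}

Fix a base, a framing and a tilt. Let $w_0$ be a weight which lies on
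exactly one hyperplane among the walls, say $\theta_w(\beta,I)=0$. Its
normal vector has entries $1-r(\beta)/r>0$ on $I$ and $-r(\beta)/r<0$ on
$I^c\coloneqq J\setminus I$. So the hyperplane determines the unordered
pair $\{(r(\beta),I),(r-r(\beta),I^c)\}$. Choose $u\in I$ and $v\in
I^c$. For small rational $\epsilon>0$, the weights
\[ w_\pm\coloneqq w_0\pm\epsilon(e_u-e_v) \]
lie in the two chambers adjacent to $w_0$.

Suppose $E'\subset E''$ are subobjects of a $w_0$-semistable object,
both with $\theta_{w_0}=0$. Their index sets are nested, and each is $I$
or $I^c$. So the index sets agree, hence the ranks agree, and $E'=E''$.
A strictly semistable object thus has exactly two Jordan--H\"older
factors, with index sets $I$ and $I^c$. These are not isomorphic. Hence
the stabilizer of a point of $\fY(w_0)$ is $\bC^\times$ if the object is
a direct sum, and is trivial otherwise.

\subsection{}
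\label{sec:pieces}

We describe the moduli of the two factors. Let $\alpha_1\in\Dec(\alpha)$
satisfy $\theta_{w_0}(\alpha_1,I)=0$, and put
$\alpha_2\coloneqq\alpha-\alpha_1$. Then
\[ B'\coloneqq B\times\Pic_{\alpha_1} \]
is a base for $\alpha_1$ via $(b,L_1)\mapsto L_1$, and a base for
$\alpha_2$ via $(b,L_1)\mapsto L_b\otimes L_1^{-1}$. Frame $\alpha_1$
and $\alpha_2$ by the pullbacks of the $W_j$, with flags indexed by $I$
and $I^c$ respectively. We discard $\alpha_1$ if one of these flags is
longer than the dimension of its ambient space. Keep the tilt $\zeta$,
and restrict $w_0$.

These data satisfy our requirements. Indeed, any semistable Higgs sheaf
of class $\alpha_2$ can be made traceless by adding a scalar to $\phi$,
and can be given any determinant in $\Pic_{\alpha_2}$ by a twist. So
every object of class $\alpha_1$ over $B'$ is a summand of an object of
$\fN_B$, and likewise for $\alpha_2$. Vanishing of cohomology and global
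generation are therefore inherited. A complete flag induces complete
flags, by counting dimensions.

The restricted weights are generic. For $\alpha_1$, the function
$\theta$ is the restriction of $\theta_{w_0}$, and an equation
$\theta_{w_0}(\beta',I')=0$ with $\beta'\in\Dec(\alpha_1)$ and
$\emptyset\ne I'\subsetneq I$ would put $w_0$ on a second hyperplane.
The same applies to $\alpha_2$.

Let $Y_1$ and $Y_2$ be the resulting schemes over $B'$, with
half-tangent classes $F_1$ and $F_2$. Define
\begin{equation}\label{eq:product}
  \cyc{Y_1}\cdot_{B'}\cyc{Y_2}\coloneqq
  \oplus_*\Delta^!\big(\cyc{Y_1}\times\cyc{Y_2}\big)\in A_*(\sN_B).
\end{equation}
Here $\Delta$ is the diagonal of $B'$, and $\oplus$ is the direct sum
map from the fiber product of the two good quotients over $B'$. It is
proper on $\sT$-fixed loci, since these are projective.

\subsection{}

\begin{proposition}\label{prop:wall}
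  If $p_g>0$, then $\cyc{Y(w_+)}=\cyc{Y(w_-)}$. If $p_g=0$, there are
  integers $\ind(\alpha_1)$ such that
  \begin{equation}\label{eq:wall}
    \cyc{Y(w_+)}-\cyc{Y(w_-)}+(y-y^{-1})^q\sum_{\alpha_1}
    [\ind(\alpha_1)]_t\,\cyc{Y_1}\cdot_{B'}\cyc{Y_2}=0,
  \end{equation}
  where $\alpha_1$ ranges over the classes of \S\ref{sec:pieces}. When
  $m=2$, $n_1=n_2=1$ and $I=\{(1,1)\}$,
  \begin{equation}\label{eq:index}
    \ind(\alpha_1)=\lambda_2(\alpha_1)-\lambda_1(\alpha_2)+\chi(\alpha_1,\alpha_2).
  \end{equation}
\end{proposition}

The proof occupies the rest of this section.

\subsection{}

Let $\bP\to\fY$ be the bundle of lines in $\ell_u\oplus z\ell_v$, with
the indicated action of $\bC^\times$. Let $\bP_+$ and $\bP_-$ be its
sections given by $\ell_u$ and $\ell_v$ respectively, and let
$\bP^\circ$ be their complement. For small $\epsilon$, the linearization
$\Theta_{w_0}\otimes(\cO_\bP(2)\otimes\ell_u\otimes\ell_v)^\epsilon$ is
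ample over $\sN_B$. For sufficiently divisible $n$, its $n$-th power
pushes forward to
\[ \bigoplus_{|a|\le n\epsilon}\Theta_{w_0+\frac an(e_u-e_v)}^{\,n}. \]
Only the summand $a=\pm n\epsilon$ restricts non-trivially to $\bP_\pm$.
Considering invariant sections, we see that the semistable locus is
\[ \bM\coloneqq\bP_+|_{Y(w_+)}\;\sqcup\;\bP^\circ|_{\fY(w_0)}\;\sqcup\;
   \bP_-|_{Y(w_-)}. \]
The stabilizer of a split object acts on $\Hom(\ell_u,\ell_v)$ with
weight $\pm1$, and so acts freely on the fiber of $\bP^\circ$. Thus all
stabilizers on $\bM$ are trivial, and $\bM$ is a scheme projective over
$\sN_B$. By Lemma~\ref{lem:obstruction}, we may apply
Proposition~\ref{prop:master} to it, with half-tangent class
$F+T_{\bP/\fY}$.

\subsection{}

The two sections $Y(w_\pm)$ are $\bC^\times$-fixed. On them $F$ is fixed
and $T_{\bP/\fY}$ has weight $z^{\pm1}$. They contribute
$\cyc{Y(w_+)}-\cyc{Y(w_-)}$.

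The rest of $\bM$ parameterizes $w_0$-semistable objects with both
$\ell_u$ and $\ell_v$ trivialized, and $\bC^\times$ rescales one of the
trivializations. There are no automorphisms. So a fixed family is the
same as a family with a $\bC^\times$-action, preserving $\phi$ and the
flags, for which $\ell_u$ has weight $z$ and $\ell_v$ has weight $1$. By
\S\ref{sec:simple} there are only two weight spaces. Therefore
\[ E=zE_1\oplus E_2, \]
where $E_1$ and $E_2$ are families of stable framed objects with index
sets $I$ and $I^c$. Conversely, every such sum with
$\theta_{w_0}(E_1)=0$, determinant $L_b$ and trace zero is a fixed
point.

The determinant of $\bar E_1$ and the form
$\omega=\tr\phi_1=-\tr\phi_2$ are arbitrary. Replacing $\phi_1$ by
$\phi_1-\omega/r(\alpha_1)$ and $\phi_2$ by $\phi_2+\omega/r(\alpha_2)$
does not affect stability. So the remaining fixed scheme is the disjoint
union, over $\alpha_1$, of the schemes
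\[ Z=(Y_1\times_{B'}Y_2)\times H^0(K_S),\qquad\text{with}\quad
   Z^\sT=Y_1^\sT\times_{B'}Y_2^\sT. \]

\subsection{}

On $\bP^\circ$, the generator of the $\bC^\times$-action trivializes
$T_{\bP/\fY}$ equivariantly. Passing to the traceless part removes
$\chi(\cO_S)$ copies of $\cO$, and this is done once for $E$ but twice
for the pair $E_1,E_2$. So by \eqref{eq:half-tangent} the
$\bC^\times$-fixed part of $F+T_{\bP/\fY}$ on $Z$ is
\[ F_1+F_2+(1-\chi(\cO_S))\cO=F_1+F_2+(q-p_g)\cO. \]
The index depends only on $\alpha_1$ and $I$; call it $\ind(\alpha_1)$.
In the situation of \eqref{eq:index}, the moving part is
\[ z\big(\Hom(\ell_v,V_2(E_1))-R\Hom_S(\bar E_2,\bar E_1)\big)+
   z^{-1}\big(\Hom(\ell_u,V_1(E_2))-R\Hom_S(\bar E_1,\bar E_2)\big), \]
which gives the stated value.

The scheme $Z^\sT$ has a second obstruction theory, relative to $B'$,
obtained from the product $Y_1^\sT\times Y_2^\sT$ by base change along
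$\Delta$. Its virtual cycle is
$\Delta^!([Y_1^\sT]^\vir\times[Y_2^\sT]^\vir)$. Since
$T_{B'/B}\cong\cO^q$, the obstruction theory inherited from $\bM$ has
the same K-theory class as this one with a trivial obstruction bundle of
rank $p_g$ added. We conclude by \S\ref{sec:properties}. If $p_g>0$,
then $[Z^\sT]^\vir=0$. If $p_g=0$, the two virtual cycles agree, and
\eqref{eq:localized} gives
\[ \cyc{Z}=g(\cO)^q\,\cyc{Y_1}\cdot_{B'}\cyc{Y_2}
   =(y-y^{-1})^q\,\cyc{Y_1}\cdot_{B'}\cyc{Y_2}. \]
Proposition~\ref{prop:wall} now follows from
Proposition~\ref{prop:master}. \qed

\section{Changing the framing}
\label{sec:framing}

\subsection{}

Set $\nu\coloneqq q$ if $p_g=0$, and $\nu\coloneqq\infty$ if $p_g>0$,
with the convention $A_{\ge\infty}=0$.

\begin{proposition}\label{prop:induction}
  Let $B$ be a base for $\alpha$, of dimension $d$. For every framing,
  tilt, and generic weight $w$:
  \begin{enumerate}
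  \item $\cyc{Y(w)}\in A_{\ge d}(\sN_B)$;
  \item modulo $A_{\ge d+\nu}(\sN_B)$, the class $\cyc{Y(w)}/\Phi$ is
    independent of the framing, the tilt and the weight.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We induct on $r$, treating all bases at once. Assume statement 1 in
  ranks less than $r$; this is vacuous if $r=1$. Write $\equiv$ for
  congruence modulo $A_{\ge d+\nu}$.

  We first prove statement 2. In \eqref{eq:product}, the base $B'$ has
  dimension $d+q$. By induction, both $\cyc{Y_i}$ lie in $A_{\ge d+q}$.
  Their exterior product lies in $A_{\ge2(d+q)}$, and $\Delta^!$ lowers
  dimension by $d+q$. Hence
  \[ \cyc{Y_1}\cdot_{B'}\cyc{Y_2}\in A_{\ge d+q}(\sN_B). \]
  So Proposition~\ref{prop:wall} gives $\cyc{Y(w_+)}\equiv\cyc{Y(w_-)}$.
  The cone of weights is convex, so any two chambers are joined by a
  sequence of such crossings. Thus $\cyc{Y(w)}$ is independent of $w$ up
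  to $\equiv$.

  Take $w=sw^*$, with $w^*$ a $j$-dominant weight and $s\gg0$. Then the
  tilt does not affect the sign of any $\theta_w(\beta,I)$, and
  \eqref{eq:tower} applies. So for every generic $w$, and every $j$ with
  $n_j>0$,
  \[ \cyc{Y(w)}/\Phi\equiv\cyc{P_B(W_j)}/[\lambda_j(\alpha)]_t. \]
  Applying this to framings with $m=2$ and $n_1=n_2=1$ shows that the
  right hand side is independent of the bundle, up to $\equiv$. This
  proves statement 2 in rank $r$, for all bases.

  For statement 1, suppose first that $b\mapsto L_b$ is constant, with
  value $L$. For $k\gg0$, statement 2 and base change give
  \[ \cyc{Y(w)}/\Phi\equiv
     [B]\times\cyc{P_{\{L\}}(\cO_S(k))}/[\chi(\alpha(k))]_t. \]
  The right hand side lies in $A_{\ge d}$, and hence so does the left.

  In general, fix $L\in\Pic_\alpha$. The map
  $\Pic^0(S)\to\Pic_\alpha$ given by $\Lambda\mapsto L\otimes\Lambda^r$
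  is finite and \'etale. Pulling it back, we find a connected finite
  \'etale cover $\sigma\colon\tilde B\to B$ and a line bundle $\cP$ on
  $\tilde B\times S$ with $\cP_b\in\Pic^0(S)$ and
  $L_{\sigma(b)}=L\otimes\cP_b^r$. The twist $E\mapsto
  E\otimes\cP_b^{-1}$ identifies the pullback of our moduli problem with
  the one having constant determinant $L$ and framing bundles
  $\sigma^*W_j\otimes\cP$. It respects stability, the good quotients,
  the $\sT$-action and the class \eqref{eq:half-tangent}. By the
  constant case, $\sigma^*\cyc{Y(w)}$ lies in $A_{\ge d}$. Since
  $\sigma_*\sigma^*$ is multiplication by $\deg\sigma$, so does
  $\cyc{Y(w)}$.
\end{proof}

\subsection{}
\label{sec:fixed-H}

\begin{proof}[Proof of Theorem~\ref{thm:main} for a fixed polarization]
  The hypothesis says that $\nu>0$, so the degree vanishes on
  $A_{\ge\nu}$. Take $B=\{L\}$. By Proposition~\ref{prop:induction},
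  \begin{equation}\label{eq:VW-def}
    \VW_\alpha^\tau(t)\coloneqq\chi\big(Y(w),\hat\cO^\vir\big)/\Phi
  \end{equation}
  is independent of the framing, the tilt and the generic weight. It is
  also independent of $L$. Indeed, any other determinant has the form
  $L\otimes\Lambda^r$ with $\Lambda\in\Pic^0(S)$, and twisting by
  $\Lambda$ only changes the framing. For the framing $\cO_S(k)$ of
  Example~\ref{ex:pairs}, we get \eqref{eq:main} with
  $\VW_\alpha^{\tau_{H,0}}(t)$ on the right.\footnote{This assumes
  $\chi(\alpha(k))>0$. Otherwise there are no pairs, and by
  \eqref{eq:acyclic} either $\chi(\alpha(k))=0$ or there are no
  semistable objects. Both sides of \eqref{eq:main} then vanish.}
\end{proof}

This already proves Thomas' conjecture for these surfaces. Independence
of $H$ is shown in \S\ref{sec:polarization}.

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
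  Take $B=\Pic_\alpha$ and $\zeta=0$, with the framing $W_j=\cO_S(k_j)$
  and $n_j=1$ for $j=1,2$, where $k_1,k_2\gg0$. Move from a $2$-dominant
  weight to a $1$-dominant one, with $I=\{(1,1)\}$. Each
  $\alpha_1\in\Dec(\alpha)$ contributes once, at the wall
  $w_{1,1}/(w_{1,1}+w_{2,1})=r(\alpha_1)/r$. There
  $B'\cong\Pic_{\alpha_1}\times\Pic_{\alpha_2}$, and $Y_j$ is the
  pullback of $P_{\Pic_{\alpha_j}}(\cO_S(k_j))$ from the $j$-th factor.
  So \eqref{eq:tower}, \eqref{eq:wall} and \eqref{eq:index} give
  \begin{multline}\label{eq:relation}
    0=[\lambda_2(\alpha)]_t\,\tilde\vw_\alpha(k_1)
     -[\lambda_1(\alpha)]_t\,\tilde\vw_\alpha(k_2)\\
     +(y-y^{-1})^q\sum_{\alpha_1\in\Dec(\alpha)}
     [\lambda_2(\alpha_1)-\lambda_1(\alpha_2)+\chi(\alpha_1,\alpha_2)]_t\,
     \tilde\vw_{\alpha_1}(k_1)*\tilde\vw_{\alpha_2}(k_2).
  \end{multline}

  We solve this as in \cite[\S 6]{Liu}. Let
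  $\Gamma\coloneqq\Dec(\alpha)\cup\{\alpha\}$. On
  $\bigoplus_{\beta\in\Gamma}A_*(\sM_\beta)$ use the product $a\star
  b\coloneqq(y-y^{-1})^qa*b$, declared to be zero when the total class
  is not in $\Gamma$. Adjoin a unit of class $0$. Now consider symbols
  $a\,x^d$, where $a$ has class $\beta$ and $d\in\bZ_{\ge0}^2$, with the
  associative product
  \[ a\,x^d\cdot a'x^{d'}\coloneqq y^{\psi}(a\star a')\,x^{d+d'},\qquad
     \psi\coloneqq\chi(\beta,\beta')+
     \sum_{j=1}^2\big(d_j'\lambda_j(\beta)-d_j\lambda_j(\beta')\big). \]
  The commutator divided by $y-y^{-1}$ is the Lie bracket
  $\{a\,x^d,a'x^{d'}\}=[\psi]_t(a\star a')\,x^{d+d'}$. Let $x_1,x_2$ be
  the symbols $x^{(1,0)},x^{(0,1)}$, and put
  \[ X_j\coloneqq x_j+\sum_{\beta\in\Gamma}\tilde\vw_\beta(k_j)\,x_j. \]
  The relations \eqref{eq:relation}, for all classes in $\Gamma$, say
  that $\{X_1,X_2\}=0$.

  Since $[\lambda_1(\beta)]_t\neq0$, induction on the rank gives a
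  unique $\vw=\sum_{\beta\in\Gamma}\vw_\beta\,x^0$ with
  $X_1=e^{\ad\vw}x_1$. Expanded, this is \eqref{eq:cycles} for $k=k_1$.
  The operator $e^{-\ad\vw}$ is a Lie algebra automorphism. So the
  element $e^{-\ad\vw}X_2=x_2+\sum_\beta c_\beta\,x_2$ commutes with
  $x_1$, which means $[\lambda_1(\beta)]_t\,c_\beta=0$ for all $\beta$.
  Thus $X_2=e^{\ad\vw}x_2$, and the same classes $\vw_\beta$ satisfy
  \eqref{eq:cycles} for $k=k_2$.

  Finally, $\tilde\vw_\alpha(k)\in A_{\ge q}$ by
  Proposition~\ref{prop:induction}. Solving \eqref{eq:cycles} for
  $\vw_\alpha$ and inducting on the rank shows that $\vw_\alpha\in
  A_{\ge q}$ as well.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Let $\alpha_1=(1,c,m_1)\in\Dec(\alpha)$ and $\alpha_2=(1,-c,m_2)$.
  Then $c\cdot H=0$, $m_1,m_2\ge0$ and $m_1+m_2=c^2$. By the Hodge index
  theorem, $c$ is torsion and $m_1=m_2=0$. Conversely, every torsion
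  class $c$ occurs.

  Use the framing of the previous proof, now over the point
  $B=\{\cO_S\}$, and put $d_j\coloneqq\chi(\cO_S(k_j))$. There is one
  wall. For each $c$, the scheme $Y_j$ is a $\bP^{d_j-1}$-bundle over
  $B'=\Pic_{\alpha_1}$, and $F_j$ is its relative tangent bundle. So
  $\cyc{Y_j}=[d_j]_t[B']$ by Lemma~\ref{lem:bundle}. The index
  \eqref{eq:index} is $d_2-d_1$. By \eqref{eq:tower} and
  \eqref{eq:wall}, the class \eqref{eq:difference} equals
  \[ (y-y^{-1})^q\,
     \frac{[d_1-d_2]_t[d_1]_t[d_2]_t}{[2d_1]_t[2d_2]_t}
     \sum_c\iota_{c*}[\Pic_{\alpha_1}],\qquad
     \iota_c(\Lambda)\coloneqq(\Lambda\oplus\Lambda^{-1},0). \]
  The fraction is finite and non-zero at $t=1$, since $d_1\ne d_2$. Each
  $\iota_c$ is at most two-to-one, so $\iota_c^*\cA$ is ample. If
  $t^{e_c}$ is its $\sT$-weight, then $\ch(\cA)$ pairs with the sum of
  cycles to give $\sum_ct^{e_c}\int c_1(\iota_c^*\cA)^q/q!$, which is
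  positive at $t=1$. Both claims follow.
\end{proof}

\section{Changing the polarization}
\label{sec:polarization}

\subsection{}

Assume that $q>0$ or $p_g>0$. Let $\Sigma\subset\Num(S)_{\mathbb{R}}$ be
the segment joining two polarizations. Stability is unchanged by scaling
$H$, so we allow $H$ to be any rational point of $\Sigma$. For $E$ of
class $\alpha$ and a saturated Higgs subsheaf $E'$ of rank $0<r'<r$, put
\[ \xi(E')\coloneqq\frac{c_1(\bar E')}{r'}-\frac{c_1(\bar E)}{r}\in\Num(S)_\bQ,
   \qquad\delta(E')\coloneqq\frac{\chi(\bar E')}{r'}-\frac{\chi(\bar E)}{r}. \]
Then $E$ is $\tau_{H,D}$-semistable if and only if $(\xi\cdot
H,\delta+\xi\cdot D)\le(0,0)$ for all $E'$, and its subobjects are the
$E'$ giving equality. We call $E$ {\it $\mu_H$-semistable} if $\xi\cdot
H\le0$ for all $E'$.

\begin{lemma}\label{lem:finite}
  Let $\Xi$ be the set of all $(\xi(E'),\delta(E'))$ such that, for some
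  rational $H\in\Sigma$, the Higgs sheaf $E$ is $\mu_H$-semistable and
  $\xi(E')\cdot H=0$. Then $\Xi$ is finite.
\end{lemma}

\begin{proof}
  Put $\disc\coloneqq c_1^2/\rank-2\ch_2$. If a sheaf $Q$ is filtered
  with torsion-free factors $Q_a$ of rank $r_a$, then
  \begin{equation}\label{eq:disc}
    \disc Q=\sum_a\disc Q_a-\sum_{a<b}\frac{r_ar_b}{\rank Q}
    \Big(\frac{c_1(Q_a)}{r_a}-\frac{c_1(Q_b)}{r_b}\Big)^2.
  \end{equation}
  Suppose $Q$ underlies a $\mu_H$-semistable Higgs sheaf of rank at most
  $r$, and use its slope Harder--Narasimhan filtration. No proper step
  is $\phi$-invariant, so consecutive slopes differ by at most
  $|K_S\cdot H|$. Bogomolov's inequality \cite[Theorem 3.4.1]{HL} says
  $\disc Q_a\ge0$, and the Hodge index theorem says
  $\eta^2\le(\eta\cdot H)^2/H^2$. So $\disc Q$ is bounded below in terms
  of $r$ and $\Sigma$ only.

  This applies to $\bar E'$ and $\bar E/\bar E'$, and \eqref{eq:disc}
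  gives
  \[ \disc\bar E=\disc\bar E'+\disc(\bar E/\bar E')
     +\frac{rr'}{r-r'}(-\xi^2). \]
  The left side is fixed, and the three terms on the right are bounded
  below. Hence all three are bounded. The quadratic form $2(\eta\cdot
  H)^2/H^2-\eta^2$ is positive definite, uniformly for $H$ in the
  compact set $\Sigma$, and its value at $\xi$ is $-\xi^2$. So $\xi$
  lies in a bounded subset of the lattice $\frac1{r!}\Num(S)$. Then
  $\ch_2(\bar E')$ is bounded too, and by Riemann--Roch $\delta$ takes
  finitely many values.
\end{proof}

\subsection{}

\begin{lemma}\label{lem:twist}
  The invariant $\VW_\alpha^{\tau_{H,D}}(t)$ is independent of $D$.
\end{lemma}

\begin{proof}
  Put $\tau_s\coloneqq\tau_{H,sD}$ for $s\in\bQ$. The $\tau_s$-stable
  pairs depend on $s$ only through the signs of $\delta+s\,\xi\cdot D$
  for $(\xi,\delta)\in\Xi$. These change at finitely many rational
  values of $s$. So it suffices to compare $\tau=\tau_s$ with
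  $\tau'=\tau_{s\pm\epsilon}$ for small $\epsilon>0$.

  Put $\zeta(\beta)\coloneqq\pm c_1(\beta)\cdot D$. Then $E$ is
  $\tau'$-semistable if and only if it is $\tau$-semistable and every
  $\tau$-subobject satisfies $\zeta(E')\le\frac{r'}{r}\zeta(E)$. The
  $\tau'$-subobjects are those giving equality.

  Work with $\tau$ over a point. Take the complete framing given by
  $W=\cO_S(k)$ with $k\gg0$, the tilt $\zeta$, and the weight $w=\rho
  w^*$, where $w^*$ is $1$-dominant and $0<\rho\ll1$. The sign of
  $\theta_w(\beta,I)$ is that of
  $\zeta(\beta)-\frac{r(\beta)}{r}\zeta(\alpha)$ when this is non-zero.
  Otherwise it is positive if $(1,1)\in I$ and negative if not. So $w$
  is generic, and a framed object is $w$-stable exactly when
  $(E,U_{1,1})$ is a stable pair for $\tau'$. Thus $Y(w)$ is a full flag
  bundle over the space of $\tau'$-stable pairs. By
  Lemma~\ref{lem:bundle},
  $\chi(Y(w),\hat\cO^\vir)/\Phi=\VW_\alpha^{\tau'}(t)$. By
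  \eqref{eq:VW-def}, the left side is $\VW_\alpha^\tau(t)$.
\end{proof}

\subsection{}

Call $H\in\Sigma$ {\it special} if $\xi\cdot H=0$ for some
$(\xi,\delta)\in\Xi$ with $\xi$ not orthogonal to all of $\Sigma$. There
are finitely many special points, and they are rational.

\begin{lemma}[{cf.\ \cite{EG,MW}}]\label{lem:MW}
  Let $H\neq H'$ be rational points of $\Sigma$ such that $(H,H']$
  contains no special point. For $n\gg0$, the conditions $\tau_{H,nH'}$
  and $\tau_{H',0}$ have the same semistable Higgs sheaves of class
  $\alpha$, with the same subobjects.
\end{lemma}

\begin{proof}
  Choose $n$ so large that, for all $(\xi,\delta)\in\Xi$, the sign of
  $\delta+n\,\xi\cdot H'$ is the lexicographic sign of
  $(\xi\cdot H',\delta)$.

  We begin with an observation. Suppose $E$ is $\mu_{H_1}$-semistable
  but not $\mu_{H_2}$-semistable, for rational $H_1,H_2\in\Sigma$. By
  Grothendieck's lemma, only finitely many $\xi(E')$ satisfy $\xi\cdot
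  H_2>0$. Let $H_3\in[H_1,H_2)$ be the first point at which one of them
  vanishes. Then $E$ is $\mu_{H_3}$-semistable, and has an $E'$ with
  $\xi\cdot H_3=0<\xi\cdot H_2$. In particular $H_3$ is special.

  Taking $(H_1,H_2)=(H',H)$ shows that a $\tau_{H',0}$-semistable $E$ is
  $\mu_H$-semistable. Taking $(H_1,H_2)=(H,H')$ shows that a
  $\tau_{H,nH'}$-semistable $E$ is $\mu_{H'}$-semistable: otherwise
  $H_3=H$, and $E'$ would destabilize $E$ by the choice of $n$.

  So it suffices to compare the two conditions on an $E$ which is both
  $\mu_H$- and $\mu_{H'}$-semistable. If $\xi(E')\cdot H=0$, they assign
  the same sign to $E'$ by the choice of $n$. If $\xi(E')\cdot H<0$,
  then $\xi(E')\cdot H'\neq0$ because $H'$ is not special. Hence
  $\xi(E')\cdot H'<0$, and both signs are negative.
\end{proof}

\subsection{}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
  In the situation of Lemma~\ref{lem:MW}, the two conditions have the
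  same space of pairs for any framing bundle $W$. Combining this with
  Lemma~\ref{lem:twist},
  \[ \VW_\alpha^{\tau_{H',0}}(t)=\VW_\alpha^{\tau_{H,nH'}}(t)
     =\VW_\alpha^{\tau_{H,0}}(t). \]
  Cut $\Sigma$ at its special points. On each piece, apply this equality
  with $H'$ the midpoint and $H$ either endpoint. It follows that
  $\VW_\alpha^{\tau_{H,0}}(t)$ takes the same value at the two ends of
  $\Sigma$. By \S\ref{sec:fixed-H}, this common value is the required
  $\VW_\alpha(t)$.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{References}

\begin{small}
\begin{thebibliography}{GHH15}

\bibitem[BF97]{BF} K.~Behrend and B.~Fantechi. The intrinsic normal
cone. {\em Invent. Math.} 128 (1997).

\bibitem[Cal19]{Calaque} D.~Calaque. Shifted cotangent stacks are
shifted symplectic. {\em Ann. Fac. Sci. Toulouse Math.} 28 (2019).

\bibitem[EG95]{EG} G.~Ellingsrud and L.~G\"ottsche. Variation of moduli
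spaces and Donaldson invariants under change of polarization. {\em J.
Reine Angew. Math.} 467 (1995).

\bibitem[FG10]{FG} B.~Fantechi and L.~G\"ottsche. Riemann--Roch theorems
and elliptic genus for virtually smooth schemes. {\em Geom. Topol.} 14
(2010).

\bibitem[Ful98]{Fulton} W.~Fulton. {\em Intersection theory}. Second
edition, Springer, 1998.

\bibitem[GHH15]{GHH} M.~Gulbrandsen, L.~Halle, and K.~Hulek. A relative
Hilbert--Mumford criterion. {\em Manuscripta Math.} 148 (2015).

\bibitem[GP99]{GP} T.~Graber and R.~Pandharipande. Localization of
virtual classes. {\em Invent. Math.} 135 (1999).

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn. {\em The geometry of
moduli spaces of sheaves}. Second edition, Cambridge University Press,
2010.

\bibitem[Joy21]{Joyce} D.~Joyce. Enumerative invariants and
wall-crossing formulae in abelian categories. arXiv:2111.04694.

\bibitem[JS12]{JS} D.~Joyce and Y.~Song. A theory of generalized
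Donaldson--Thomas invariants. {\em Mem. Amer. Math. Soc.} 217 (2012).

\bibitem[Kin94]{King} A.~King. Moduli of representations of
finite-dimensional algebras. {\em Quart. J. Math. Oxford} 45 (1994).

\bibitem[KLT25]{KLT} N.~Kuhn, H.~Liu, and F.~Thimm. Wall-crossing for
invariants of equivariant 3CY categories. arXiv:2512.23012.

\bibitem[Liu23]{Liu} H.~Liu. Semistable refined Vafa--Witten invariants.
arXiv:2309.03673.

\bibitem[Moc09]{Mochizuki} T.~Mochizuki. {\em Donaldson type invariants
for algebraic surfaces}. Lecture Notes in Math. 1972, Springer, 2009.

\bibitem[MW97]{MW} K.~Matsuki and R.~Wentworth. Mumford--Thaddeus
principle on the moduli space of vector bundles on an algebraic surface.
{\em Internat. J. Math.} 8 (1997).

\bibitem[Nir08]{Nironi} F.~Nironi. Moduli spaces of semistable sheaves
on projective Deligne--Mumford stacks. arXiv:0811.1949.

\bibitem[Qu18]{Qu} F.~Qu. Virtual pullbacks in K-theory. {\em Ann. Inst.
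Fourier} 68 (2018).

\bibitem[Sie04]{Siebert} B.~Siebert. Virtual fundamental classes, global
normal cones and Fulton's canonical classes. In {\em Frobenius
manifolds}, Aspects Math. E36, Vieweg, 2004.

\bibitem[STV15]{STV} T.~Sch\"urg, B.~To\"en, and G.~Vezzosi. Derived
algebraic geometry, determinants of perfect complexes, and applications
to obstruction theories for maps and complexes. {\em J. Reine Angew.
Math.} 702 (2015).

\bibitem[Tha96]{Thaddeus} M.~Thaddeus. Geometric invariant theory and
flips. {\em J. Amer. Math. Soc.} 9 (1996).

\bibitem[Tho92]{Thomason} R.~W. Thomason. Une formule de Lefschetz en
K-th\'eorie \'equivariante alg\'ebrique. {\em Duke Math. J.} 68 (1992).

\bibitem[Tho20]{Thomas} R.~P. Thomas. Equivariant K-theory and refined
Vafa--Witten invariants. {\em Comm. Math. Phys.} 378 (2020).

\bibitem[TT17]{TT2} Y.~Tanaka and R.~P. Thomas. Vafa--Witten invariants
for projective surfaces II: semistable case. {\em Pure Appl. Math. Q.}
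13 (2017).

\bibitem[TT20]{TT1} Y.~Tanaka and R.~P. Thomas. Vafa--Witten invariants
for projective surfaces I: stable case. {\em J. Algebraic Geom.} 29
(2020).

\bibitem[Yos03]{Yoshioka} K.~Yoshioka. Twisted stability and
Fourier--Mukai transform II. {\em Manuscripta Math.} 110 (2003).

\end{thebibliography}
\end{small}

\end{document}
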